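# An elementary solution of the Björling problem for Willmore surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brander and Wang solved the Björling problem for Willmore surfaces using loop groups. We give a short elementary proof. Extend the given family of spheres to a harmonic map, and extend one complex null vector field holomorphically. The Willmore surface and its partner are then the two real null lines in the sphere that are orthogonal to this vector field. The same argument covers every codimension and allows umbilic points.

## 1. Statement and background

We regard $S^{n+2}$, $n\ge1$, as the set of null lines in Minkowski space $\mathbb R^{n+4}_1$, and write $y=[Y]$ for a future-pointing lift $Y$. The product $\langle\cdot,\cdot\rangle$ is extended complex bilinearly, and bundles are complexified without change of notation.

Let $I\subset\mathbb R$ be an open interval and $z=u+iv$. Surfaces are smooth maps on a simply connected neighbourhood of $I$ in $\mathbb C$, which we shrink freely. "Unique" means unique near $I$, and "analytic" means real analytic.

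A *sphere congruence* is a bundle $V$ of Lorentzian 4-dimensional subspaces of $\mathbb R^{n+4}_1$. For $n=1$ one writes $V=\psi^\perp$ with $\langle\psi,\psi\rangle=1$. A map $[Y]$ *envelops* $V$ if $Y$ and its first derivatives lie in $V$. We write $X^\perp$ for the component of $X$ in $V^\perp$. The derivatives of $V$ are the linear maps $V\to V^\perp$ given on sections by $V_uX=(X_u)^\perp$ and $V_vX=(X_v)^\perp$.

The *conformal Gauss map* of a conformal immersion $y$ is
$$V=\operatorname{span}(Y,Y_u,Y_v,Y_{z\bar z}).$$
Let $y$ be Willmore, and let $\hat Y\in V$ be null with $\langle Y,\hat Y\rangle=-1$.

* The map $\hat y=[\hat Y]$ is *dual* to $y$ if it envelops $V$, $\langle\hat Y_z,\hat Y_z\rangle=0$ and $\hat Y_{z\bar z}\in V$. As in [Br, BW], it may branch or be constant. Where it is immersed it has the same conformal Gauss map as $y$, so it is Willmore by fact (A) below.
* The pair $(y,\hat y)$ is *half-isotropic* if the components of $Y_{\bar z}$ and $\hat Y_{\bar z}$ in $\{Y,\hat Y\}^\perp$ are orthogonal to each other. This is the Riccati equation $\mu_z-\mu^2/2-s=0$ of [BW, §7].
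* A half-isotropic pair is *isotropic* if also $\langle\hat Y_z,\hat Y_z\rangle=0$. Then $\hat y$ is an adjoint transform of $y$ in the sense of [Ma].

**The data.** On $I$ we are given an analytic sphere congruence $V_0$ and analytic future-pointing null sections $Y_0,\hat Y_0$ of $V_0$. We assume that $\langle Y_0,\hat Y_0\rangle=-1$, that $\langle Y_0',Y_0'\rangle=1$, and that $[Y_0]$ envelops $V_0$.

Choose an analytic orthonormal basis $P_1,P_2$ of $V_0\cap\{Y_0,\hat Y_0\}^\perp$ with $Y_0'\equiv P_1 \bmod Y_0$, and put $E_0=P_1+iP_2$. We look for conformal Willmore immersions having a lift such that
$$Y=Y_0,\qquad V=V_0,\qquad Y_v\equiv P_2 \bmod Y_0\qquad\text{on } I. \tag{1}$$
The last condition only fixes an orientation: the first two force $Y_v\equiv\pm P_2$, and $z\mapsto\bar z$ changes the sign. The canonical lift $Y/|Y_u|$ also satisfies (1).

**Theorem 1.** *Suppose that $V_0$ is non-constant and that $[\hat Y_0]$ also envelops $V_0$. Then there is a unique pair of dual Willmore surfaces $y,\hat y$ satisfying (1) and $\hat Y|_I=\hat Y_0$.*

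**Theorem 2.** *For arbitrary data as above, let $\zeta$ be a real analytic section of $V_0^\perp$, and put*
$$\nu=\tfrac12\big((\hat Y_0')^\perp-i\zeta\big).$$

*(a) There is a unique conformal Willmore immersion $y$ satisfying (1) and $V_v\hat Y_0=\zeta$ on $I$.*

*(b) There is a unique $\hat y$ extending $[\hat Y_0]$ such that $(y,\hat y)$ is half-isotropic. It satisfies $(\hat Y_v)^\perp=\zeta$ on $I$, and $Y\wedge\hat Y$ is harmonic. The pair is isotropic if and only if $\langle\nu,\nu\rangle=0$.*

### Previous results

These theorems are due to Brander and Wang [BW]. Theorem 1 with $n=1$ is their main result, Theorem 4.1, and for general $n$ it is their Theorem 8.9. Theorem 2 contains their Theorem 8.7 and, on taking $n=1$ and $\zeta=\gamma_{12}\psi_0$, their Theorem 8.1.

Their proof uses three substantial inputs:

* the correspondence between Willmore surfaces and harmonic maps into the space of point pairs [He, XS, Ma];
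* the Dorfmeister–Pedit–Wu representation of harmonic maps [DPW];
* the Iwasawa decomposition for the twisted loop group of the non-compact group $SO^+(1,n+3)$.

This is also the proof described in the survey [DW2, §8], and I know of no other proof of the full statement.

Jensen, Musso and Nicolodi [JMN] used Cartan–Kähler theory to solve a Cauchy problem for a wider class of equations in $\mathbb R^3$. They require the curve to be a curvature line without umbilics. One could also apply the Cauchy–Kovalevskaya theorem to the fourth-order Willmore equation for a graph. It would then remain to translate the data and to construct the conformal parameter and the dual surface. The usual formula for the dual divides by the Hopf differential, which may vanish at points of $I$ even in Theorem 1.

### What is new

The new contribution is the proof in §3. It uses none of the three inputs above, no duality theorem and no Gauss–Codazzi equations. Umbilics need no separate treatment, and uniqueness is proved among all smooth solutions.

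For Theorem 1 in $S^3$, the whole construction is as follows. Solve
$$\psi_{z\bar z}=-\langle\psi_z,\psi_{\bar z}\rangle\psi,\qquad E_{\bar z}=-\langle E,\psi_{\bar z}\rangle\psi,$$
with $\psi=\psi_0$, $\psi_z=\frac12\langle\psi_0',\bar E_0\rangle E_0$ and $E=E_0$ on $I$. Then $y$ and $\hat y$ are the two null lines orthogonal to $\psi$, $\operatorname{Re}E$ and $\operatorname{Im}E$.

We use three classical facts, stated in §2 and each proved in a few lines in the appendix. Section 4 is not needed for Theorems 1 and 2. It recovers the explicit potential of [BW], and proves their Theorem 8.8 under a compatibility condition that we show is necessary.

The holomorphic view of harmonic maps into Grassmannians is standard [BuW], as is the description of a surface by null planes in its conformal Gauss map (see [BQ]). The question of which maps are conformal Gauss maps is studied in [DW1, Bu]; we do not use their results.

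## 2. Preliminaries

Let $V$ be any non-degenerate real subbundle of the trivial bundle $\mathbb R^{n+4}_1$, with orthogonal projection $\pi$. Let $\nabla$ denote the connections on $V$ and $V^\perp$ obtained by projecting the ordinary derivative. Put $\beta=\frac12(V_u-iV_v)$, so that for sections $X$ of $V$
$$\beta X=(X_z)^\perp=\pi_zX .$$
Since $(1-\pi)\pi_z=\pi_z\pi$, we have
$$\tau X:=\nabla_{\bar z}(\beta X)-\beta\nabla_{\bar z}X=(\pi_{z\bar z}X)^\perp .$$
Thus $\tau$ is a real operator. Up to a factor, it is the tension field of $V$ as a map into the Grassmannian. So $V$ is *harmonic* exactly when
$$\nabla_{\bar z}(\beta X)=\beta\nabla_{\bar z}X\quad\text{for all sections $X$ of $V$.}\tag{2}$$
In an analytic chart $\phi$ of the Grassmannian, this is the usual equation $\phi_{z\bar z}=-\Gamma(\phi)(\phi_z,\phi_{\bar z})$.

The three classical facts are these.

**(A)** (The Willmore equation [Bl, Br, Ej, Ri].) *A conformal immersion is Willmore if and only if its conformal Gauss map is harmonic.*

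**(B)** (Cauchy–Kovalevskaya.) *An analytic system $w_{\bar z}=R(z,\bar z,w,\bar w)$ with analytic data $w|_I$ has an analytic solution near each point of $I$. The same holds for a real analytic system $\phi_{z\bar z}=G(\phi,\phi_z)$, with $\phi$ and $G$ real, and analytic data $\phi|_I$, $\phi_v|_I$.*

**(C)** (Carleman [Ca].) *If a smooth vector-valued function satisfies $|w_{\bar z}|\le C|w|$ locally and vanishes on $I$, then it vanishes near $I$.*

We apply (C) to sections of bundles by using local frames. Applied to the difference of two solutions $w$, or of two pairs $(\phi,\phi_z)$, it gives uniqueness in (B). Hence analytic solutions on discs centred on $I$ agree on overlaps, and they glue to a solution near all of $I$.

A *null plane* is a complex 2-plane on which the product vanishes identically. By dimension, a null plane in a sphere congruence $V$ is its own orthogonal complement in $V$.

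For a conformal immersion with conformal Gauss map $V$, the null plane $\Lambda=\operatorname{span}(Y,Y_{\bar z})$ satisfies
$$\beta\Lambda=0,\qquad \nabla_{\bar z}\Lambda\subset\Lambda, \tag{3}$$
because $Y_z,Y_{z\bar z}\in V$ and $Y_{\bar z\bar z}\perp\Lambda$.

## 3. The proof

For Theorem 1 we take $\zeta=0$, so that $\nu=0$. Steps 1–4 prove Theorem 1 and Theorem 2(a). Step 5 proves Theorem 2(b).

**Step 1: extend the spheres.** Define $\beta_0:V_0\to V_0^\perp$ along $I$ by
$$\beta_0Y_0=0,\qquad\beta_0E_0=0,\qquad\beta_0\bar E_0=(\bar E_0')^\perp,\qquad\beta_0\hat Y_0=\nu .$$
Evaluating on this basis gives $\beta_0+\bar\beta_0=V_0'$. By (B) there is an analytic harmonic sphere congruence $V$ with $V=V_0$ and $V_v=i(\beta_0-\bar\beta_0)$ on $I$. Then $\beta=\beta_0$ and $V_v\hat Y_0=\zeta$ on $I$.

**Step 2: extend $E_0$.** By (B) there is an analytic section $E$ of $V$ with
$$\nabla_{\bar z}E=0,\qquad E|_I=E_0 .$$
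Then $\langle E,E\rangle_{\bar z}=0$, and $\nabla_{\bar z}(\beta E)=0$ by (2). Both $\langle E,E\rangle$ and $\beta E$ vanish on $I$, so by (C)
$$\langle E,E\rangle=0,\qquad\beta E=0 .$$
Near $I$ the vectors $\operatorname{Re}E$ and $\operatorname{Im}E$ span a spacelike plane. Its orthogonal complement $L$ in $V$ is a Lorentzian plane, so it contains exactly two null lines. Call them $y$ and $\hat y$, with analytic lifts $Y,\hat Y$ that extend $Y_0,\hat Y_0$ and satisfy $\langle Y,\hat Y\rangle=-1$.

**Step 3: these are the required surfaces.** Differentiating $\langle Y,Y\rangle=\langle Y,E\rangle=0$ shows that $\nabla_{\bar z}Y$ is orthogonal to the null plane $\operatorname{span}(Y,E)$, and therefore lies in it. The same applies to $\hat Y$. Since $\langle Y,\hat Y\rangle$ is constant, there are functions $a,b,\hat b$ with
$$\nabla_{\bar z}Y=aY+bE,\qquad\nabla_{\bar z}\hat Y=-a\hat Y+\hat bE .$$
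Apply $\beta$, using (2) and $\beta E=0$:
$$\nabla_{\bar z}(\beta Y)=a\,\beta Y,\qquad\nabla_{\bar z}(\beta\hat Y)=-a\,\beta\hat Y. \tag{4}$$
Since $\beta Y$ vanishes on $I$, (C) gives $\beta Y=0$. For real $X$ we have $(X_{\bar z})^\perp=\overline{\beta X}$, so
$$Y_{\bar z}=aY+bE,\qquad\hat Y_{\bar z}=-a\hat Y+\hat bE+\overline{\beta\hat Y}. \tag{5}$$

We read off three consequences.

* The vector $Y_{\bar z}$ is null, so $y$ is conformal.
* On $I$ we have $P_1\equiv Y_u\equiv bE_0+\bar b\bar E_0 \bmod Y_0$, so $b=\frac12$ there. Hence $Y_v\equiv P_2$ on $I$, and $y$ is immersed near $I$.
* We have $Y_{\bar z}\in V$ and $(Y_{z\bar z})^\perp=\beta(aY+bE)=0$, so $V$ is the conformal Gauss map of $y$.

By (A), $y$ is Willmore. This proves existence in Theorem 2(a).

If $\nu=0$, then (4) and (C) also give $\beta\hat Y=0$. By (5), $\hat Y_{\bar z}$ is then null, lies in $V$, and is killed by $\beta$. So $\hat y$ is dual to $y$, which proves existence in Theorem 1.

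**Step 4: uniqueness.** Let $y^*$ be any solution of the problem in Theorem 2(a), with conformal Gauss map $V^*$ and null plane $\Lambda^*$. By (1), $\Lambda^*=\operatorname{span}(Y_0,E_0)$ on $I$. So by (3) the real operator
$$V^*_v-V_v=2i(\beta^*-\beta_0)\qquad\text{on } I$$
kills $Y_0$ and $E_0$, and hence also $\bar E_0$. It kills $\hat Y_0$ by hypothesis. Thus $V^*$ and $V$ have the same Cauchy data. Both are harmonic, so $V^*=V$.

By (3), $\nabla_{\bar z}$ acts on $V/\Lambda^*$. The image of $E$ in this quotient is killed by $\nabla_{\bar z}$ and vanishes on $I$. By (C), $E\in\Lambda^*$. The real null vector $Y^*$ is therefore orthogonal to $E$, so it lies in $L$. By continuity $y^*=y$.

Now let $(y^*,\hat y^*)$ be any dual pair as in Theorem 1. Since $\hat y^*$ envelops $V^*$, we have $V^*_v\hat Y_0=0$. Hence $y^*=y$, $V^*=V$ and $\beta\hat Y^*=0$.

The operator $\beta$ kills $Y,\hat Y,E$, and $V$ is non-constant, so the analytic section $\beta\bar E$ is non-zero on a dense set. Therefore $\hat Y^*$ has no $\bar E$-component in the basis $Y,\hat Y,E,\bar E$. Being real, it lies in $L$, and so $\hat y^*=\hat y$. **This proves Theorem 1 and Theorem 2(a).**

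**Step 5: the pair for general $\nu$.** By (5), the pair $(y,\hat y)$ is half-isotropic, and $(\hat Y_v)^\perp=V_v\hat Y_0=\zeta$ on $I$. Also by (5),
$$q:=\langle\hat Y_z,\hat Y_z\rangle=\langle\beta\hat Y,\beta\hat Y\rangle .$$
By (4), $q_{\bar z}=-2aq$. So $q$ vanishes if and only if $q|_I=\langle\nu,\nu\rangle$ vanishes.

*Uniqueness.* Let $(y,\hat y^*)$ be half-isotropic with $\hat Y^*|_I=\hat Y_0$, and put $f=\langle E,\hat Y^*\rangle$. The component of $Y_{\bar z}$ in $\{Y,\hat Y^*\}^\perp$ is $b(E+fY)$, with $b\ne0$. Half-isotropy therefore says
$$0=\langle E+fY,\hat Y^*_{\bar z}\rangle=f_{\bar z}+\langle Y,\hat Y^*_{\bar z}\rangle f .$$
By (C), $f=0$. So $\hat Y^*\in L$ and $\hat y^*=\hat y$.

*Harmonicity.* The map $Y\wedge\hat Y$ is the oriented bundle $L$, so we must show that its tension $\tau_L$ vanishes. For $X=Y$ or $X=\hat Y$, write (5) as $X_{\bar z}=a_XX+b_XE+\overline{\beta X}$. By definition, $\tau_LX$ is the $L^\perp$-component of
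$$(\partial_{\bar z}-a_X)\big(\bar b_X\bar E+\beta X\big).$$
Since $\beta E=0$, we have $\partial_{\bar z}\bar E\in V$. Together with (4), this shows that the displayed vector lies in $V$. It is also orthogonal to $\bar E$, because
$$\langle\partial_{\bar z}\bar E,\bar E\rangle=0,\qquad\langle\partial_{\bar z}(\beta X),\bar E\rangle=-\langle\beta X,\partial_{\bar z}\bar E\rangle=0 .$$
Hence $\tau_LX$ is a multiple of $\bar E$. It is also real, so it is zero. This proves Theorem 2(b). ∎

## 4. Two complements

### 4.1. The boundary potential

Theorems 4.2 and 8.2 of [BW] give an explicit holomorphic potential for the solution. We recover it by a complexification argument like the one behind Wu's formula [Wu].

Take the analytic frame
$$F=\Big(\tfrac{Y+\hat Y}{\sqrt2},\ \tfrac{\hat Y-Y}{\sqrt2},\ \tfrac{\operatorname{Re}E}{|\operatorname{Re}E|},\ \tfrac{\operatorname{Im}E}{|\operatorname{Im}E|},\ \psi_1,\dots,\psi_n\Big),$$
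where the $\psi_j$ form an orthonormal frame of $V^\perp$. Split $F^{-1}F_z=U_0+U_1$ into block diagonal and off-diagonal parts, for blocks of sizes $2$ and $n+2$. Put
$$\rho=\langle\hat Y_0',E_0\rangle,\qquad\gamma=\tfrac12\big(\langle\nu,\psi_1\rangle,\dots,\langle\nu,\psi_n\rangle\big).$$
On $I$, equation (5) gives $Y_z\equiv\frac12\bar E_0$ and $\hat Y_z\equiv\frac\rho2\bar E_0+\nu$ modulo $L$. So the upper right block of $U_1|_I$ is
$$B_1=\frac1{2\sqrt2}\begin{pmatrix}1+\rho&-i(1+\rho)&4\gamma\\1-\rho&-i(1-\rho)&-4\gamma\end{pmatrix}.$$
The sum $U_0+\bar U_0$ is the block diagonal part of $F^{-1}F_u$. Hence the holomorphic extension $\Xi$ of
$$\big(\lambda^{-1}U_1+U_0+\bar U_0+\lambda\bar U_1\big)\big|_I\,du$$
is the boundary potential of [BW]. (For $n=1$, this normalisation gives $\langle\psi_v,\hat Y_0\rangle=4\operatorname{Im}\gamma$, which corrects a constant factor in their Theorem 8.2.)

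Harmonicity of $L$ is equivalent to flatness of
$$\alpha_\lambda=(U_0+\lambda^{-1}U_1)\,dz+(\bar U_0+\lambda\bar U_1)\,d\bar z$$
for all $\lambda\ne0$ [DPW]. Let $F_\lambda$ be the extended frame, defined by $F_\lambda^{-1}dF_\lambda=\alpha_\lambda$ and $F_\lambda=F$ at one point of $I$.

Near $I$, treat $z$ and $s=\bar z$ as independent complex variables, and put $\Phi(z)=F_\lambda(z,z)$. Then $\Phi^{-1}d\Phi=\Xi$. The factor $F_\lambda(z,\bar z)^{-1}\Phi(z)$ is obtained by solving a linear ODE in $s$ whose coefficient is the extension of $\bar U_0+\lambda\bar U_1$. It is therefore entire in $\lambda$, as is its inverse. By definition, this says that $\Xi$ is a holomorphic potential for $Y\wedge\hat Y$.

The real Iwasawa factor of $\Phi$ used in [BW] differs from $F_\lambda$ by a twisted loop that is real on $|\lambda|=1$ and holomorphic inside. Such a loop is constant in $\lambda$ and block diagonal. So their construction gives the same pair $y,\hat y$.

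### 4.2. Prescribing two sphere congruences

In [BW, Theorem 8.8], the field $\zeta$ is replaced by a second oriented analytic congruence
$$\hat V_0=\operatorname{span}(\hat Y_0,Y_0,\hat P_1,\hat P_2)$$
enveloped by $[\hat Y_0]$. Here $\hat P_1,\hat P_2$ are orthonormal and orthogonal to $L=\operatorname{span}(Y_0,\hat Y_0)$. One seeks an isotropic pair satisfying (1) and $\hat Y|_I=\hat Y_0$, such that $\hat y$ has oriented conformal Gauss map $\hat V_0$ at the points of $I$ where it is immersed.

Put $\hat E_0=\hat P_1+i\hat P_2$, and define $c$ by $\hat Y_0'\equiv2\operatorname{Re}(c\hat E_0)\bmod L$.

**Proposition 3.** *This problem has a solution if and only if $c\,\langle E_0,\hat E_0\rangle=0$ on $I$. The solution is then unique.*

*Proof.* Any solution is one of the pairs of Theorem 2 once its $\zeta$ is known to be analytic. The computations of Step 5 apply to it in any case: for a half-isotropic pair, the component of $Y_{\bar z}$ in $\{Y,\hat Y\}^\perp$ spans a $\nabla_{\bar z}$-stable null line killed by $\beta$, and a local holomorphic section of this line serves as $E$.

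The equation $\tau_L\hat Y=0$ gives $\hat Y_{z\bar z}\in\operatorname{span}(Y,\hat Y,\hat Y_u,\hat Y_v)$. For an isotropic pair, this span is therefore the conformal Gauss map of $\hat y$ wherever $\hat y$ is immersed. So the boundary condition on $\hat y$ reads
$$\hat Y_{\bar z}\equiv c\hat E_0\bmod L\qquad\text{on } I .$$
Half-isotropy then forces $c\langle E_0,\hat E_0\rangle=0$. The condition also forces $\bar\nu=c\hat E_0^\perp$, which determines $\zeta$ and shows that it is analytic. Uniqueness follows from Theorem 2.

Conversely, assume $c\langle E_0,\hat E_0\rangle=0$ and apply Theorem 2 with this $\nu$. By (5), on $I$ the vector $\hat Y_{\bar z}-c\hat E_0$ lies in $V_0$ and is orthogonal to $E_0$. So it is a multiple of $E_0$ modulo $L$. Its real part vanishes modulo $L$, so the multiple is zero. This gives the boundary condition. It also gives $q|_I=0$, so the pair is isotropic. ∎

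This compatibility condition is Ma's co-touching condition [Ma]. It is not among the stated hypotheses of [BW, Theorem 8.8], but it is not automatic: for $n=1$ it forces $\hat V_0=V_0$ wherever $c\ne0$.

## Appendix. Proofs of the classical facts

**Proof of (A).** Take $Y=(1,y)$ with $y$ in the unit sphere. Let $g=\langle y_z,y_{\bar z}\rangle$, let $\kappa$ be the normal part of $y_{zz}$, and let $H$ be the mean curvature vector, so that $y_{z\bar z}=g(H-y)$.

The Euler–Lagrange equation of the Willmore functional is $\Delta^\perp H+\sum_{i,j}\langle H,A^\circ_{ij}\rangle A^\circ_{ij}=0$, where $A^\circ$ is the trace-free second fundamental form [We]. In the coordinate $z$ it reads
$$\operatorname{Re}\big(\nabla_{\bar z}\nabla_zH+g^{-1}\langle H,\bar\kappa\rangle\kappa\big)=0 .$$
The map $\xi\mapsto(0,\xi)+\langle\xi,H\rangle Y$ identifies the normal bundle with $V^\perp$, preserving metric and connection. Under this identification $\beta Y_z=\kappa$.

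By (3), the real operator $\tau$ kills $Y$ and $Y_{\bar z}$, and hence $Y_z$. These three vectors are completed to a basis of $V$ by $X=(1,0)+H$, where $H$ is viewed in $V^\perp$. From $dX=dH$ we get $\beta X=\nabla_zH$. Pairing $X_{\bar z}=H_{\bar z}$ with $Y,Y_z,Y_{\bar z}$ gives $\nabla_{\bar z}X\equiv-g^{-1}\langle H,\bar\kappa\rangle Y_z \bmod Y$. Therefore
$$\tau X=\nabla_{\bar z}\nabla_zH+g^{-1}\langle H,\bar\kappa\rangle\kappa .$$
This vector is real, so it vanishes exactly when $y$ is Willmore. ∎

**Proof of (B).** We use Picard iteration in the complexified variables, in the manner of Lewy and Vekua. Work near $0\in I$, extend $R$ and the data $w_0$ holomorphically, and let $D_r=\{|z|<r\}$. On holomorphic maps $W$ of $D_r\times D_r$ with $\sup|W-w_0(0)|\le\delta$, define
$$(TW)(z,s)=w_0(z)+\int_z^sR\big(z,t,W(z,t),\overline{W(\bar t,\bar z)}\big)\,dt .$$
The segment of integration has length at most $2r$. So for small $\delta$, and then small $r$, the map $T$ is a contraction of this complete metric space. If $W$ is its fixed point, then $w(z)=W(z,\bar z)$ solves the equation and equals $w_0$ for real $z$.

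For the second-order system, solve
$$\phi_{\bar z}=\bar p,\qquad p_{\bar z}=G(\operatorname{Re}\phi,p),$$
taking $\phi|_I$ as prescribed and $p|_I$ equal to the prescribed value of $\frac12(\phi_u-i\phi_v)$. Since $G$ is real, $\phi_z-p$ is holomorphic. It vanishes on $I$, where $\phi_z=\phi_u-\bar p=p$. Hence $\phi_z=p=\overline{\phi_{\bar z}}$. So $\phi$ is real and solves the problem. ∎

**Proof of (C).** Work near $0\in I$. On $I$ both $w_u$ and $w_{\bar z}$ vanish. So the function $w^+$, equal to $w$ for $v\ge0$ and to $0$ for $v\le0$, is $C^1$ and satisfies the same inequality.

For $f\in C^1_c(D_r)$, the Cauchy–Pompeiu formula gives $\sup|f|\le4r\sup|f_{\bar z}|$. Take $r$ small with $8rC\le1$, and a cutoff $\chi\in C_c^\infty(D_r)$ equal to $1$ on $D_{r/2}$. Put
$$f=\chi\,w^+\,(z+ir/8)^{-N},\qquad M=\sup|\chi_{\bar z}w| .$$
Then $|f_{\bar z}|\le C|f|+M(r/2)^{-N}$, so $\sup|f|\le8rM(r/2)^{-N}$. On $D_{r/8}$ this gives $|w^+|\le8rM\,2^{-N}$ for every $N$, so $w^+=0$ there. Replacing $z$ by $-z$ handles $v\le0$. ∎
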